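# From Clone Sets to Random Agendas: The Optimal Copeland Approximation by Voting Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting tree selects a candidate through a fixed schedule of pairwise majority votes. Fischer, Procaccia, and Samorodnitsky asked what fraction of the highest Copeland score a randomly drawn voting tree can guarantee in expectation, and placed the answer between $1/2$ and $5/6$. We determine it. As the number of candidates grows, the best guarantee converges to a constant $\alpha^*$, defined by an explicit one-variable recursion, with $0.8218<\alpha^*<0.823$. The optimal lottery collapses clone sets, chooses one of them, and recurses inside it, in the manner of the transformation that makes voting rules composition-consistent. The matching upper bound nests clone sets to unbounded depth.

## 1 Introduction

A committee must choose among 303 proposals, which come in three families of 101. Majorities prefer every proposal of the first family to every proposal of the second, the second family to the third, and the third to the first. The number of rivals beaten by the best proposal of a family depends on the comparisons within it:

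| Comparisons within the family | Rivals beaten by its best proposal |
|---|---|
| Evenly balanced | 151 |
| Linearly ordered | 201 |

Under any fixed schedule of pairwise votes, the *family* of the winner does not depend on these internal comparisons. If only one family is linearly ordered, the schedule may miss it and obtain about $3/4$ of the best score. A random schedule can hedge, but it finds a well-hidden family only one time in three, and so obtains at most about $5/6$. This raises the question: *How close to the best score can a random schedule of pairwise votes be guaranteed to come?*

Such schedules are called *voting trees*. They model amendment procedures and knockout competitions, and the number of rivals that a candidate beats is her *Copeland score*. The two bounds above are due to Fischer, Procaccia, and Samorodnitsky (2011), who also constructed a lottery over trees with ratio approaching $1/2$ and left the gap open.

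The families in the example are *clone sets*. Berker et al. (2025) show how to make a voting rule respect clone sets: run it on the election in which they are collapsed, and recurse into the winning set. We use this recursion to design lotteries over voting trees, with two changes. The choice of a clone set is random and depends on the sizes of the sets. Moreover, a set that is entered with small probability is asked for a guarantee that is correspondingly more sensitive to its best candidate. The resulting family of guarantees can be optimized exactly.

### 1.1 Our Contributions

- We define $\alpha^*$ and show that no lottery over voting trees has ratio above $\alpha^*+o(1)$ (Theorem 1). In particular, $5/6$ is not the right answer.
- We give a direct proof that voting trees can carry out the recursion over clone sets (Theorem 2). In substance this fact is due to Horan (2012, 2013).
- We construct lotteries that are safe on every tournament and do nearly as well as the best candidate when that candidate is very strong (Proposition 7).
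- We combine these lotteries into one whose expected Copeland score is at least $\alpha^*\Delta-0.09$, where $\Delta$ is the maximum score (Theorem 3). Thus $\alpha^*$ is the optimal asymptotic ratio.

### 1.2 Related Work

**Voting trees.** Moulin (1986) showed that no voting tree always elects a Copeland winner. Fischer et al. (2011) introduced the approximation question. Iglesias, Ince, and Loh (2014) built a single tree whose winner has score $\Omega(\sqrt n)$, and Long and Wagner (2019) studied random balanced trees. Horan (2012, 2013) characterized the rules that trees implement and obtained a deterministic ratio of $2/3$; see also Brandt, Brill, and Harrenstein (2016). (We quote this last bound from memory and do not use it.) To our knowledge, the best published bounds for lotteries were therefore $2/3$ and $5/6$.

**Clones and composition.** Clone sets go back to Tideman (1987), and composition consistency to Laffond, Lainé, and Laslier (1996). Brandt, Brill, and Seedig (2011) evaluate composition-consistent tournament solutions recursively. Berker et al. (2025) apply such a recursion to an arbitrary neutral rule in order to obtain a new one, and this is the idea we borrow. They do not consider voting trees or approximation. Since our choices depend on the sizes of clone sets, our rule is not itself composition-consistent.

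## 2 Preliminaries

**Tournaments and scores.** Let $T$ be a tournament on a set $A$ of $n$ candidates. Write $d(x)$ for the number of candidates that $x$ beats, and $\Delta$ for its maximum. The *score* of $x$ is $(d(x)+\frac12)/n$, and her *loss* is one minus her score. The smallest loss in $T$ is denoted by $L^*$. A *Condorcet winner* beats all other candidates.

**Voting trees.** A *voting tree on $A$* is a finite binary tree whose leaves are labeled by members of $A$, with repetitions allowed. Given $T$, each internal node receives the winner of the comparison between its children, and the root holds the winner of the tree. A *random tree* is a lottery over voting trees. For $n\ge2$, let
$$R_n=\max_{\text{random trees}}\ \min_T\ \frac{\mathbb E[d(\text{winner})]}{\Delta}.$$

**Clones and summaries.** A *summary* is a partition of $A$ into classes $K_1,\dots,K_q$, together with a tournament on the classes. A tournament $T$ is *consistent* with the summary if every member of $K_i$ beats every member of $K_j$ whenever $K_i$ beats $K_j$. The classes are then *clone sets* of $T$. A summary is *source-free* if every class is beaten by another class. Its *top cycle* consists of the classes from which all classes can be reached.

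Let $s_i=|K_i|/n$. Let $\mathit{out}_i$ be the total share of the classes that $K_i$ beats, and $\mathit{in}_i$ that of the classes that beat $K_i$. A member of $K_i$ with score $\sigma$ within $K_i$ has overall score $\mathit{out}_i+s_i\sigma$ and overall loss $\mathit{in}_i+s_i(1-\sigma)$.

The following observation underlies the bounds of Moulin (1986) and Fischer et al. (2011).

**Proposition 1.** *For every summary and every voting tree $\Theta$, there are a class $K$ and a voting tree on $K$ that has the same winner as $\Theta$ on all consistent tournaments.*

*Proof.* We use induction on $\Theta$; leaves are immediate. If the two subtrees yield the same class, join their two trees. Otherwise, keep the tree of the class that beats the other. ∎

## 3 The Constant $\alpha^*$ and the Upper Bound

We first ask how small the best loss can be when every tree is forced to lose $u$. The following functions will answer this question.

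**Definition 1.** For $u\in[0,\frac13]$, write $t=u/(1-u)$, and define
$$\ell_1(u)=\frac{2u^2}{1-u},\qquad \ell_{J+1}(u)=\min_{0\le u'\le1/3}\left\{u-(1-3u)\,\frac{t-\ell_J(u')}{1-2u'}\right\}.\tag{1}$$
Let $\ell=\lim_J\ell_J$ and $\kappa(\lambda)=\max_u\,(u-\lambda\ell(u))$. The constant $\alpha^*$ is the solution of
$$6\alpha+\kappa(3\alpha)=5.\tag{2}$$

Taking $u'=0$ shows that $\ell_2\le\ell_1$. Since (1) is monotone in $\ell_J$, the sequence decreases. The next two lemmas show that the definition is sound and locate the constant. Proofs that do not appear in the text are given in full in the appendix.

**Lemma 2.** *Let $\underline\ell(u)=u^2(1+u)/(1-u)^2$. For every $J$:*

1. *$\underline\ell\le\ell_J\le\ell_1$;*
2. *$\ell_J(u)-u^2/(1-u)$ is convex;*
3. *the minimum in (1) is attained at some $u'\le t$.*

*Statements 1 and 2 also hold for $\ell$, which is continuous.*

**Lemma 3.** *Equation (2) has a unique positive solution, and $0.8218<\alpha^*<0.823$. Moreover, $\kappa(\frac32)<\frac1{10}$, and the maximizer $u^*$ of $u-3\alpha^*\ell(u)$ lies in $(0.08,0.16)$.*

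Recursion (1) comes from mixing two scenarios. For $u'\le t$, the number $p=(t-u')/(\frac12-u')$ lies in $[0,1]$, and for every $\ell'$,
$$(1-u)\Big(\frac p2+(1-p)u'\Big)=u,\qquad pu+(1-p)(1-u)\ell'=u-(1-3u)\frac{t-\ell'}{1-2u'}.\tag{3}$$

Call a tournament *balanced* if its out-degrees differ by at most one.

**Proposition 4.** *Fix $J$ and $u\in[0,\frac13]$. There are distributions over tournaments on $n$ candidates under which, as $n\to\infty$, every voting tree has expected loss at least $u-o(1)$, while $\mathbb E[L^*]\le\ell_J(u)+o(1)$.*

*Proof.* For $u=0$, use a linear order. For $u>0$, we use induction on $J$. Let $u'\le t$ attain the minimum that defines $\ell_J(u)$, taking $u'=0$ if $J=1$.

Use three clone sets: a set $K$ of share $1-u+o(1)$, a set $X$ of share $u+o(1)$, and a single candidate $x$. Let $x$ beat $K$, let $K$ beat $X$, and let $X$ beat $x$. With the probability $p$ from (3), the tournament on $K$ is balanced. Otherwise it is drawn from the distribution for $J-1$ and $u'$, or is a linear order if $u'=0$.

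We omit $o(1)$ terms. By Proposition 1, every tree commits to one class. The loss of $x$ is $u$, and members of $X$ have loss at least $1-u\ge u$. A tree on $K$ has expected loss at least $(1-u)(p/2+(1-p)u')=u$.

To bound $L^*$, use $x$ when $K$ is balanced and the best member of $K$ otherwise. The second identity in (3) gives $\mathbb E[L^*]\le\ell_J(u)$. ∎

**Theorem 1.** $\limsup_n R_n\le\alpha^*$.

*Proof.* Arrange three clone sets of nearly equal size in a cycle. Choose one of them uniformly at random and give it the distribution of Proposition 4 for $J$ and $u^*$. Make the other two balanced. Up to $o(1)$ terms, Proposition 1 shows that every tree has expected score at most
$$\tfrac13+\tfrac13\big(\tfrac23\cdot\tfrac12+\tfrac13(1-u^*)\big)=\tfrac{5-u^*}9 .$$
The expected maximum score is at least $(2-\ell_J(u^*))/3$. By (2), we have $5-u^*=3\alpha^*(2-\ell(u^*))$, so the ratio of these two quantities tends to $\alpha^*$ as $J\to\infty$. ∎

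## 4 Composing Voting Trees

Proposition 1 says that a tree must commit to a clone set without looking inside it. We now show that any such commitment within the top cycle can be realized.

**Theorem 2** (cf. Horan 2012, 2013). *Every tournament $T$ on $A$ without a Condorcet winner has a consistent source-free summary $S(T)$ such that the following holds. Assign to each source-free summary $S$ a class in its top cycle and a voting tree $\Theta_S$ on that class. Then some voting tree on $A$ elects the Condorcet winner when there is one, and otherwise elects the winner of $\Theta_{S(T)}$.*

*Proof sketch.* We build three trees whose winners form a cycle, and use this cycle to simulate Boolean logic. The logic reads $S(T)$ and selects the winner of the assigned tree. Appendix B gives the details. ∎

**Corollary 5.** *Assign to each source-free summary $S$ a random class and a random tree $\Theta_S$ on that class. Then some random tree on $A$ elects the Condorcet winner when there is one, and otherwise has at least the expected score of $\Theta_{S(T)}$.*

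*Proof.* Every member of a class in the top cycle has a higher score than every member of a class outside it. We may therefore replace each choice outside the top cycle by a leaf inside it. Now draw all choices independently and apply Theorem 2. ∎

It thus suffices to design, for each source-free summary, a lottery that works on all consistent tournaments.

## 5 Guarantees Inside a Clone Set

If a clone set is entered with probability $\rho$, progress inside it is discounted by $\rho$. A guarantee of slope $\lambda$ therefore requires one of slope $\lambda/\rho$ inside the set. The function $\kappa$ accommodates this exactly.

**Lemma 6.** *For all $\lambda\ge1$ and $\delta\in[0,\frac12]$, there is a $\rho\in(0,1]$ such that*
$$(1-\rho)\delta+\rho\,\tfrac{1-\delta}2\le\kappa(\lambda)+\lambda\delta,\tag{4}$$
$$(1-\rho)\delta+\rho(1-\delta)\kappa(\lambda/\rho)\le\kappa(\lambda).\tag{5}$$

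**Proposition 7.** *For every $n$ and every $\lambda\ge\frac32$, there is a random tree whose expected loss $L$ satisfies, on every tournament,*
$$L\le\tfrac12\qquad\text{and}\qquad L\le\kappa(\lambda)+\lambda L^*.$$
*There is also a random tree with $L\le\frac12$ and $L\le\frac16+L^*$.*

*Proof sketch.* We randomize between two classes. One is the best class if all classes are internally balanced. The other is the best class if all are linearly ordered. Lemma 6 supplies the probabilities; see Appendix C. ∎

It is convenient to restate this in terms of scores. Put $c_1=\frac16$, and for $\beta\in[0,\frac23]$ put
$$c_\beta=\max_u\big(\tfrac12-\ell(u)-\beta(\tfrac12-u)\big).$$
For $\beta\in(0,\frac23]$, this equals $\frac{1-\beta}2+\beta\kappa(1/\beta)$. Hence, for each $\beta\in[0,\frac23]\cup\{1\}$, some random tree has an expected score $\frac12+Y$ that satisfies
$$Y\ge0\qquad\text{and}\qquad(\text{maximum score})-\tfrac12\le c_\beta+\beta Y\tag{6}$$
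on every tournament. The case $\beta=0$ is trivial, since $c_0=\frac12$.

## 6 The Optimal Random Tree

It remains to choose among the classes at the top level. Define
$$\gamma=\frac1{\alpha^*}-1,\qquad v(y)=\min_{\beta\in[0,2/3]\cup\{1\}}(c_\beta+\beta y),\qquad g(\pi,y)=\pi\,\big(v(y)-\pi y\big).$$
Note that $v\le\frac12$ and $v(\frac12)=\frac12$. The next lemma says that three equal clone sets in a cycle are the worst case.

**Lemma 8.** *Consider a tournament on a finite set of indices, and numbers $s_i\in[0,1]$, $\pi_i\ge0$, and $y_i\in[0,\frac12]$ with $\sum_i\pi_i\le1$. Suppose that for every $i$,*
$$\sum_{j:\ i\text{ beats }j}s_j+s_i\big(\tfrac12+\pi_iy_i\big)\le1.\tag{7}$$
*Then $\sum_i\big(s_i\,g(\pi_i,y_i)-\frac{\pi_i}{10}\big)\le\gamma-\frac1{10}$.*

*Proof sketch.* Linear programming reduces a minimal counterexample to three shapes: one dominant index, at least five indices, or a cycle of length three. The first two fall short of the bound by a fixed margin. For the cycle, where the bound is tight, we use the strong convexity of $\ell$. See Appendix D. ∎

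**Theorem 3.** *For every $n$, some random tree satisfies $\mathbb E[d(\mathrm{winner})]\ge\alpha^*\Delta-0.09$ on every tournament. Consequently, $\lim_nR_n=\alpha^*$.*

*Proof.* We show that the expected score can be made at least $\alpha^*$ times the maximum score. This gives $\mathbb E[d]\ge\alpha^*\Delta-(1-\alpha^*)/2$. The limit then follows from $\Delta\ge(n-1)/2$ and Theorem 1.

By Corollary 5, we may fix a source-free summary. Trees compute only finitely many different functions, so the minimax theorem applies. It therefore suffices to fix a distribution over consistent tournaments, and to find one class and one tree on it whose expected score is at least $\alpha^*$ times the expected maximum.

Choose a best candidate $x^*$ in each tournament, and define the following quantities.

- Let $\pi_i$ be the probability that $x^*\in K_i$.
- Let $V_i$ be the expectation of $(\text{score of }x^*\text{ within }K_i)-\frac12$, counted as $0$ when $x^*\notin K_i$.
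- Let $\frac12+Y_i$ be the largest expected score within $K_i$ that a tree on $K_i$ achieves.

Apply (6) to $K_i$ and take expectations. Since the $Y$ in (6) is nonnegative on every tournament, we obtain $Y_i\ge0$ and $V_i\le\pi_ic_\beta+\beta Y_i$ for every admissible $\beta$. For $\pi_i>0$, put $y_i=\min\{Y_i/\pi_i,\frac12\}$, and otherwise put $y_i=0$. Then $V_i-\pi_iY_i\le g(\pi_i,y_i)$.

The best tree achieves the expected score $m=\max_i\big(\mathit{out}_i+s_i(\frac12+Y_i)\big)$. The expected maximum score equals
$$\sum_i\Big(\pi_i\big(\mathit{out}_i+\tfrac{s_i}2\big)+s_iV_i\Big)\le m+\sum_is_i(V_i-\pi_iY_i)\le m+\sum_is_i\,g(\pi_i,y_i).$$
Every class is beaten by another one, so $s_i\le m$. The numbers $s_i/m$ also satisfy (7). Since $\sum_i\pi_i=1$, Lemma 8 bounds the last sum by $\gamma m$. The expected maximum is therefore at most $m/\alpha^*$. ∎

## 7 Conclusion and Future Work

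The optimal ratio for random voting trees is $\alpha^*$. It is strictly above the ceiling of $3/4$ for a single tree, and strictly below $5/6$.

Two questions remain. First, our trees are very large, whereas the lottery of Fischer et al. uses trees of polynomial size. We do not know whether $\alpha^*$ can be approached under that restriction. Second, we know no closed form for $\alpha^*$, and it would be interesting to learn whether it is algebraic.

## A On Section 3 (The Constant $\alpha^*$ and the Upper Bound)

### A.1 Proof of Lemma 2

Statements 1 and 2 hold for $J=1$, as $u\le\frac13$. Assume that they hold for $J$. Substitute $w=u'/(1-2u')\in[0,1]$, and put $M(w)=(1+2w)\,\ell_J\big(\frac w{1+2w}\big)$. Then
$$\ell_{J+1}(u)=u-(1-3u)\psi(t),\qquad\text{where}\qquad\psi(t)=\max_{0\le w\le1}\big(t(1+2w)-M(w)\big).$$

**Statement 1.** On $[0,\frac13]$ we have $\underline\ell(u')\ge u'^2/(1-2u')$, so $M(w)\ge w^2$. Hence $\psi(t)\le t+t^2=u/(1-u)^2$, which gives $\ell_{J+1}\ge\underline\ell$. The upper bound holds because the sequence decreases.

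**Statement 3.** Let $q(w)=w^2/(1+w)$. Then $q'(w)=1-(1+w)^{-2}$ and $q''(w)=2(1+w)^{-3}$. The function $M-q$ is a perspective of the convex function in Statement 2, and is therefore convex. So the maximizer $w(t)$ is unique and nondecreasing, with $w(0)=0$.

Suppose that $t_1<t_2$ have maximizers $w_1<w_2$. The optimality conditions, with one-sided derivatives, give
$$2t_1-q'(w_1)\le(M-q)'(w_1+)\le(M-q)'(w_2-)\le2t_2-q'(w_2).$$
Thus $w(t)$ is Lipschitz, with $w'\le(1+w)^3$ almost everywhere. Taking $t_1=0$ gives $q'(w)\le2t$, that is, $1-2t\le(1+w)^{-2}$. Since $q'(w)\ge2w/(1+2w)=2u'$, we obtain $u'\le t$.

**Statement 2.** Let $Q(t)=(1-2t)\psi(t)$. Since $\psi'=1+2w$, the derivative $Q'$ is Lipschitz, and almost everywhere
$$Q''=2(1-2t)w'-4(1+2w)\le2(1+w)-4-8w\le-2.$$
So $Q(t)+t^2$ is concave. It follows that
$$\ell_{J+1}(u)-\frac{u^2}{1-u}=u-(1-u)\big(Q(t)+t^2\big)$$
is convex in $u$, again because perspectives preserve concavity.

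Statements 1 and 2 pass to the limit. Convexity makes $\ell$ continuous in the interior. At $0$ and $\frac13$, it is continuous because $\underline\ell$ and $\ell_1$ agree there. ∎

### A.2 Proof of Lemma 3

Since $0\le\ell\le\frac13$, the function $\kappa$ is $\frac13$-Lipschitz. The left side of (2) is therefore continuous and strictly increasing.

**Upper bound.** Apply (1) repeatedly, each time with $u'$ equal to the previous argument:
$$\ell_1(0.028)<0.00162,\quad\ell_2(0.054)<0.00477,\quad\ell_3(0.08)<0.00998,\quad\ell_4(0.11)<0.01938.$$
Thus $\kappa(2.469)>0.11-2.469\cdot0.01938>0.062$. The left side of (2) therefore exceeds $5$ at $\alpha=0.823$.

**Lower bound.** Let $H_\lambda(u)=u-\lambda\underline\ell(u)$. Since $\underline\ell''\ge2$, for every $u$ we have
$$\kappa(\lambda)\le\max H_\lambda\le H_\lambda(u)+H_\lambda'(u)^2/(4\lambda).$$
For $\lambda=2.4654$ and $u=0.12$, we have $0.0686<H_\lambda<0.06866$ and $|H_\lambda'|<0.02$. So $\kappa(2.4654)<0.069$, and the left side of (2) is below $5$ at $\alpha=0.8218$.

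For $\lambda=\frac32$ and $u=0.16$, we have $H_\lambda<0.097$ and $|H_\lambda'|<0.01$. So $\kappa(\frac32)<\frac1{10}$.

**The maximizer.** It is unique by strong convexity. It satisfies $H_{2.4654}(u^*)\ge\kappa(3\alpha^*)=5-6\alpha^*>0.062$. The concave function $H_{2.4654}$ is below $0.06$ at both $0.08$ and $0.16$, and above $0.068$ at $0.12$. Hence $0.08<u^*<0.16$. ∎

## B On Section 4 (Composing Voting Trees)

### B.1 Proof of Theorem 2

Write $xy$ for the tree that joins $x$ and $y$, and read longer products from left to right. We identify a tree with its winner on $T$. Write $x\succeq y$ if $x$ beats or equals $y$. A *ladder* is a sequence $y_0,\dots,y_p$ with $y_{j+1}\succeq y_j$ for all $j$. The successive partial products of any sequence form a ladder. We use the following fact repeatedly:

> For a ladder $y_0,\dots,y_p$, the product $xy_0\cdots y_p$ equals $x$ if $x$ beats every $y_j$, and equals $y_p$ otherwise.

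Our final tree will contain every candidate as a leaf, so it elects a Condorcet winner whenever one exists. From now on, assume that there is none.

**Step 1: a cycle and a test.** Let $A=\{x_1,\dots,x_n\}$. Define $h_1=x_1$ and $h_{j+1}=x_{j+1}h_1\cdots h_j$. This is the amendment procedure of Shepsle and Weingast (1984) and Banks (1985). The value of $h_{j+1}$ is $x_{j+1}$ if this candidate beats $h_1,\dots,h_j$, and is $h_j$ otherwise. Hence $h_{j'}\succeq h_j$ for $j'\ge j$, and no candidate beats all the $h_j$. Put $k=h_n$.

For $0\le j<n$, let $B_j$ be the set of candidates that beat $h_{j+1},\dots,h_n$. These sets increase, $B_0$ is empty, and $B_{n-1}$ is not. Let $i$ be the least index with $B_i\ne\emptyset$. Every member of $B_i$ beats $k$. It therefore differs from $h_i$, and it is beaten by $h_i$ because $B_{i-1}=\emptyset$. Consequently $h_i\ne k$, and $k$ beats $h_i$.

For $1\le j<n$, define
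$$e_j=\prod_{x\in A}(xh_{j+1}\cdots h_n),\qquad d_j=e_jh_1\cdots h_{j+1},\qquad f(x)=xd_1\cdots d_{n-1}.$$
If $j<i$, then $e_j=d_j=k$. If $j\ge i$, then $e_j\in B_j$, and so $d_j=h_{j+1}$. Thus $f(x)=x$ for $x\in B_i$, and $f(x)=k$ otherwise.

Put $r=\prod_{x\in A}f(x)$ and $z=\prod_j(rh_j)$. Then $r\in B_i$ and $z=h_i$. So $r$ beats $k$, $z$ beats $r$, and $k$ beats $z$.

**Step 2: Boolean logic.** A *bit* is a tree whose value is always $k$, read as $0$, or $r$, read as $1$. The product of two bits is their disjunction, and $\xi zrk$ is the negation of the bit $\xi$. Every Boolean function of bits is therefore a bit.

For any tree $x$, the tree $\chi(x)=f(x)zrk$ is a bit. It equals $0$ exactly when $x\in B_i$. In particular, $\chi(k)\ne\chi(r)$.

**Step 3: reading a summary.** As in the Myhill–Nerode construction for automata, let $x\equiv x'$ if $\chi(xw)=\chi(x'w)$ for every word $w$ over $A$. Words of length at most $n^2$ suffice, because there are only $n^2$ pairs of candidates. Note that $x\equiv x'$ implies $xy\equiv x'y$.

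The equivalence classes are clone sets. Indeed, if $x\equiv x'$, $x$ beats $y$, and $y$ beats $x'$, then $x=xy\equiv x'y=y$. Let $S(T)$ be the resulting summary. It is source-free: a class that beats all other classes would contain both $k$ and $r$, since their trees contain every candidate, but $k\not\equiv r$.

For $x\not\equiv x'$, the candidate $x$ beats $x'$ if and only if $xx'\equiv x$. Hence $S(T)$ and the class of $k$ are determined by a fixed finite collection of bits.

**Step 4: selection.** Call a tree *reachable* if it is the last member of a sequence of trees that starts with $k$ and always forms a ladder. We claim that for reachable trees $Y,Y'$ and a bit $\xi$, some reachable tree equals $Y$ if $\xi=1$ and $Y'$ if $\xi=0$.

Let $Y_0,\dots,Y_p$ and $Y'_0,\dots,Y'_p$ be the two ladders, padded to equal length. Consider also the ladder
$$(D_0,\dots,D_N)=(k,r,z,zh_1,\dots,zh_n).$$
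It ends at $k$, and no candidate beats all its members, because $B_{i-1}=\emptyset$.

We build trees $P(a,j)$ that equal $Y_a$ if $\xi=1$ and $D_j$ if $\xi=0$. Let $\eta$ be the negation of $\xi$. For $a=0$, use $k,\eta,\eta z,\eta zh_1,\dots,\eta zh_n$. Then put
$$P(a+1,j)=Y_{a+1}\;P(a,0)\cdots P(a,N)\;P(a,0)\cdots P(a,j).$$
If $\xi=1$, all factors after the first equal $Y_a$. If $\xi=0$, they form a ladder that ends at $D_j$ and has a member that $Y_{a+1}$ does not beat. In both cases the value is as required.

Next we build trees $W(a,a')$ that equal $Y_a$ if $\xi=1$ and $Y'_{a'}$ if $\xi=0$. Put $W(a,0)=P(a,0)$. Obtain $W(0,a')$ symmetrically, using $Y'$ and $\eta$. For $a,a'\ge1$, put $W(a,a')=W(a-1,a')\,W(a,a'-1)$. The trees $W(a,a)$ form a ladder starting at $k$, which proves the claim.

**Step 5: assembly.** Consider a source-free summary $S$ and a class $K^0$ of $S$. The class assigned to $S$ lies in the top cycle. So there is a sequence $K^0,K^1,\dots,K^j$, with $j\ge1$, that ends in the assigned class and in which each class beats the previous one. Choose $u_a\in K^a$.

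The tree $ku_1\cdots u_{j-1}\Theta_S$ is reachable. It equals $\Theta_S$ whenever $S(T)=S$ and $k\in K^0$. By Steps 2 and 3, this condition is computed by a bit. Repeated use of Step 4 selects the right tree among the finitely many pairs $(S,K^0)$. ∎

## C On Section 5 (Guarantees Inside a Clone Set)

### C.1 Proof of Lemma 6

Since $\ell\le\ell_1$, we have $\kappa(\lambda)>0$. So (4) is strict at $\rho=0$. Let $\rho>0$ be the largest number in $[0,1]$ that satisfies (4). If $\rho=1$, then (5) is immediate. Otherwise, (4) is an equality and $\delta<\frac13$.

Put $t=\delta/(1-\delta)$, and let $u'$ attain the maximum that defines $\kappa(\lambda/\rho)$. The left side of (5) is
$$Z=(1-\rho)\delta+(1-\delta)\big(\rho u'-\lambda\ell(u')\big).$$

If $u'>t$, then $\delta<(1-\delta)u'$. Hence $Z\le(1-\delta)(u'-\lambda\ell(u'))\le\kappa(\lambda)$.

If $u'\le t$, take $p<1$ from (3) with $u=\delta$. Use the equality in (4), then (3), and then the limit of (1):
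$$p\,\kappa(\lambda)+(1-p)Z=\delta-\lambda\big(p\delta+(1-p)(1-\delta)\ell(u')\big)\le\delta-\lambda\ell(\delta)\le\kappa(\lambda).$$
So again $Z\le\kappa(\lambda)$. ∎

### C.2 Proof of Proposition 7

We use induction on $n$, for all $\lambda$ at once. Electing a Condorcet winner meets all the requirements, and this also covers $n=1$. By Corollary 5, we may fix a source-free summary.

Let $\delta=\min_i(\mathit{in}_i+s_i/2)$. The average of these numbers with weights $s_i$ is $\frac12$, so $\delta\le\frac12$. The *safe option* enters a class that attains $\delta$ and uses any of the inductive lotteries. Its expected loss is at most $\delta$.

Let $K_1$ minimize $\mathit{in}_i$, and write $e=\mathit{in}_1>0$ and $a=s_1$. Then $L^*\ge e$, and
$$\delta\le e+\tfrac a2,\qquad\delta\le1-a-\tfrac e2.\tag{8}$$
The second inequality holds because, over the classes that beat $K_1$, the weighted average of $\mathit{out}_j+s_j/2$ is at least $a+e/2$.

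For $j\ne1$, either $K_1$ beats $K_j$, so that $\mathit{in}_j\ge a$, or $s_j\le e$, so that $\mathit{in}_j\ge\delta-e/2$. Therefore one of the following holds:

- (i) $L^*=e+aL_1^*$, where $L_1^*$ is the smallest loss within $K_1$;
- (ii) $L^*\ge\min\{a,\delta-e/2\}$.

**Slopes $\lambda\ge\frac32$.** If $\delta\le\kappa(\lambda)+\lambda e$, use the safe option. Otherwise $\tilde\delta=\delta-\frac32e$ is positive, and (8) gives
$$a\ge2(\delta-e)\ge\delta-\tfrac e2,\qquad e+\tfrac a2\le\tfrac{1-\tilde\delta}2 .$$
Take $\rho$ from Lemma 6 for $\tilde\delta$. With probability $\rho$, enter $K_1$ and use its lottery of slope $\lambda/\rho$. Otherwise use the safe option.

Both options have expected loss at most $\frac12$. By (4),
$$L\le(1-\rho)\tilde\delta+\rho\,\tfrac{1-\tilde\delta}2+\tfrac32e\le\kappa(\lambda)+\lambda\tilde\delta+\tfrac32e\le\kappa(\lambda)+\lambda\big(\delta-\tfrac e2\big),$$
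where the last step uses $\lambda\ge\frac32$. This settles case (ii). In case (i), inequality (5) and $a\le1-\tilde\delta$ give
$$L\le(1-\rho)\delta+\rho\big(e+a\,\kappa(\lambda/\rho)\big)+\lambda aL_1^*\le\kappa(\lambda)+\tfrac32e+\lambda aL_1^*\le\kappa(\lambda)+\lambda L^*.$$

**Slope $1$.** If $\delta\le\frac16+e$, use the safe option. Otherwise $e<\frac13$, and $a>\frac13$ by (8). With probability $\frac23$, enter $K_1$ and use its lottery of slope $\frac32$. Otherwise use the safe option. By (8),
$$L\le\tfrac\delta3+\tfrac23\big(e+\tfrac a2\big)\le\tfrac13+\tfrac e2\le\tfrac12.$$
In case (ii), we have $L^*\ge\frac16+\frac e2$, so $L\le\frac16+L^*$. In case (i), the bounds $\kappa(\frac32)<\frac1{10}$ and (8) give
$$L-L^*\le\tfrac{\delta-e}3+\tfrac a{15}\le\tfrac13\min\big\{\tfrac a2,1-a\big\}+\tfrac a{15}\le\tfrac7{45}<\tfrac16.$$
∎

## D On Section 6 (The Optimal Random Tree)

### D.1 Two Bounds on $v$

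Put $b=1/(3\alpha^*)=(1+\gamma)/3$, $C=c_b$, and $y_0=\frac12-u^*$. Equation (2) gives $C=\frac32\gamma$. By Lemma 3,
$$0.215<\gamma<0.217,\qquad b>0.405,\qquad0.3225<C<0.3255,\qquad0.34<y_0<0.42.$$

**A piecewise linear bound.** Lemma 3 gives $c_{2/3}<\frac7{30}$, so $v(y)\le\min\{\frac12,\ \frac7{30}+\frac23y,\ \frac16+y\}$. The corners of this bound lie at $y=\frac25$, $\frac15$, and $0$. Hence, for $\theta\ge0$,
$$v(y)-\theta y\le\max\big\{\tfrac12-\tfrac25\theta,\ \tfrac{11}{30}-\tfrac15\theta,\ \tfrac16\big\}.\tag{9}$$

Take $\theta=\pi\le1$, so that the third term is redundant, and let $s\in[\frac15,1]$. Maximizing $s\,g(\pi,y)-\pi/10$ over $\pi$ with the first two terms gives at most $(\frac s2-\frac1{10})^2/(1.6s)$ and $\max\{\frac{11s}{30}-\frac1{10},0\}^2/(0.8s)$, respectively. The first value is the larger one, so
$$s\,g(\pi,y)-\frac\pi{10}\le F(s):=\frac{5(s-1/5)^2}{32s}.\tag{10}$$
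The function $F$ is convex, and $F(\frac15)=0$.

**A quadratic bound.** We claim that on $[0,\frac12]$,
$$v(y)\le G(y):=C+by-\frac3{10y_0}(y-y_0)^2.\tag{11}$$
By Lemma 2, the function $\ell(u)-u^2$ is convex. Since $y_0$ maximizes $\frac12-\ell(\frac12-y)-by$, with value $C$, it follows that
$$\tfrac12-\ell(\tfrac12-y)\le C+by-(y-y_0)^2\qquad\text{for }y\in[\tfrac16,\tfrac12].$$
Hence $c_\beta\le C+(b-\beta)y_0+(b-\beta)^2/4$ for $\beta\in[0,\frac23]$. Put $y_1=y_0-(\frac23-b)/2>\frac15$. We check three ranges.

- For $y\in[y_1,\frac12]$, the slope $\beta=b-2(y-y_0)$ lies in $[0,\frac23]$. It gives $c_\beta+\beta y\le C+by-(y-y_0)^2\le G(y)$.
- For $y\in[\frac15,y_1]$, use the line $c_{2/3}+\frac23y$. It lies below $G$ at $y_1$, by the previous case. At $\frac15$ it is at most $\frac{11}{30}$, whereas $G(\frac15)>0.3225+0.081-0.035>\frac{11}{30}$.
- For $y\in[0,\frac15]$, use the line $\frac16+y$. It equals $\frac{11}{30}$ at $\frac15$, and $G(0)=C-0.3y_0>\frac16$.

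In the last two ranges it suffices to check the endpoints, because $G$ is concave. This proves (11).

### D.2 Proof of Lemma 8

Let $\Phi$ denote the sum to be bounded, and note that $\gamma-\frac1{10}>0.115$. Suppose that there is a counterexample, and take one with the fewest indices. For fixed $\pi$ and $y$, the sum $\Phi$ is affine in $s$. We may therefore take $s$ to be a vertex of the polytope defined by (7) and $0\le s_i\le1$.

Every term of $\Phi$ is positive, since otherwise we could delete its index. Write $Y_i=\pi_iy_i$ and $g_i=g(\pi_i,y_i)$. As $g_i\le\pi_i(\frac12-Y_i)$, positivity yields
$$\pi_i>0,\qquad s_i>\tfrac15,\qquad Y_i<\tfrac25.$$
Because $s$ is a vertex, either some $s_i$ equals $1$, or all inequalities (7) are tight.

**Case 1: some size equals $1$, say $s_1$.** If there is no other index, then $\Phi\le F(1)=0.1$. Otherwise, (7) shows that index $1$ beats all the others, and that their sizes sum to at most $\frac12-Y_1$.

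On $[\frac15,\frac12]$, convexity gives $F(s)\le\frac3{32}(s-\frac15)$. So the other terms sum to at most $\frac3{32}(\frac3{10}-Y_1)$, and
$$\Phi\le\tfrac9{320}+\pi_1\Big(v(y_1')-\big(\pi_1+\tfrac3{32}\big)y_1'-\tfrac1{10}\Big),$$
where $y_1'$ denotes the value of $y$ at index $1$. The three terms of (9) bound the last product by $0.3625^2/1.6$, by $0.248^2/0.8$, and by $\frac1{15}$, respectively. Hence $\Phi<0.111$, a contradiction.

In the remaining cases, all inequalities (7) are tight. A single index is impossible, because $s_1(\frac12+Y_1)<1$. Moreover, no index $i$ can beat both an index $j$ and everything that $j$ beats, since tightness at $j$ would then violate (7) at $i$. Such a pair exists in every tournament on two or four vertices, and in the transitive tournament on three. Two cases are left.

**Case 2: at least five indices.** Multiply (7) by $s_i$ and sum over $i$. This gives $\frac12(\sum s_i)^2\le\sum s_i$, so $\sum s_i\le2$ and $\sum(s_i-\frac15)\le1$.

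Each index $i$ beats three others or is beaten by two others. In the first situation, (7) gives $s_i<\frac45$. In the second, one of the two beats the other, and its inequality gives $s_i<\frac7{10}$. By (10) and the convexity of $F$,
$$\Phi\le F(\tfrac45)+F(\tfrac35)<0.113,$$
a contradiction.

**Case 3: a cycle of length three.** Let $i$ beat $i+1$, with indices modulo $3$. Put $a_i=\frac12+Y_i\in[0.5,0.9]$. Solving the equations $s_{i+1}+a_is_i=1$ gives
$$s_i=\frac{1-a_{i-1}(1-a_{i+1})}{1+a_1a_2a_3}.$$
The numerators lie in $[0.55,0.95]$. Hence $s_i<0.85$, and $\max_is_i/\min_is_i\le19/11$.

If some $\pi_i\ge0.9$, then (9) bounds its term by $0.85(\frac{11}{30}-0.18)-0.1<0.06$. The other two terms total at most $0.04$, so $\Phi\le0.1$. We may thus assume that $\pi_i\le0.9$ for all $i$.

Define
$$\varepsilon_i=\pi_i-\tfrac13,\qquad\delta_i=Y_i-\tfrac{y_0}3,\qquad a_0=\tfrac12+\tfrac{y_0}3,\qquad\Lambda=C-\tfrac{y_0}3.$$
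Then $0.182<\Lambda<0.213$. By (11) and $\pi_i\le0.9$,
$$\begin{aligned}g_i&\le C\pi_i+(b-\pi_i)Y_i-\frac{(Y_i-y_0\pi_i)^2}{3y_0}\\&=\frac\gamma3(1+a_0+\delta_i)+\Lambda\varepsilon_i-\varepsilon_i\delta_i-\frac{(\delta_i-y_0\varepsilon_i)^2}{3y_0}\\&\le\frac\gamma3(1+a_0+\delta_i)+\Lambda\varepsilon_i-\frac16\Big(\frac{\delta_i^2}{y_0}+y_0\varepsilon_i^2\Big).\end{aligned}$$
The last step discards the square $(\delta_i+y_0\varepsilon_i)^2/(6y_0)$.

Summing the three tight equations gives $\sum_is_i(1+a_0+\delta_i)=3$. With $E=\sum_is_i(\delta_i^2/y_0+y_0\varepsilon_i^2)$, we therefore have
$$\Phi-\big(\gamma-\tfrac1{10}\big)\le\sum_i\big(\Lambda s_i-\tfrac1{10}\big)\varepsilon_i-\tfrac E6.\tag{12}$$

Write $s_i=s_0+d_i$, where $s_0=1/(1+a_0)>0.6$. Since $\Lambda s_0>\frac1{10}$ and $\sum_i\varepsilon_i\le0$, the sum in (12) is at most $\Lambda\sum_id_i\varepsilon_i$.

The tight equations read $d_{i+1}+a_0d_i=-s_i\delta_i$. Using $\sum_id_id_{i+1}\ge-\frac12\sum_id_i^2$, we get
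$$\sum_is_i^2\delta_i^2\ge(1-a_0+a_0^2)\sum_id_i^2\ge\tfrac34\sum_id_i^2.$$
The Cauchy–Schwarz and arithmetic–geometric mean inequalities now give
$$\Lambda\sum_id_i\varepsilon_i\le\Lambda\sqrt{\tfrac43\cdot\tfrac{19}{11}}\ \sqrt{\sum_is_i\delta_i^2}\ \sqrt{\sum_is_i\varepsilon_i^2}\le0.213\cdot1.52\cdot\frac E2\le\frac E6.$$
The right side of (12) is therefore nonpositive. This contradiction completes the proof. ∎
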